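\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\lk{\operatorname{lk}}
\newcommand\dist{\operatorname{dist}}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\norm[1]{\lVert#1\rVert}

\title{The linking probability of two confined random polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

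\begin{abstract}
We consider two closed polygons whose $m$ and $n$ vertices are chosen
independently and uniformly in a convex body in $\bbR^3$.
Arsuaga, Blackstone, Diao, Karadayi and Saito (2007) predicted from
simulations that they are linked with probability $1-O(1/\sqrt{mn})$.
We prove this for all $m,n\ge3$. The linking number vanishes with probability
of exact order $1/\sqrt{mn}$, and it satisfies a local limit theorem with a
non-normal limit.

The probability that the polygons can actually be pulled apart is at most
$C\exp(-c\min(m,n)^{1/9})$. This bound holds, with absolute constants, for
every vertex distribution that gives no mass to planes.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The \emph{uniform random polygon} of Millett \cite{Millett} is obtained by
choosing independent uniform points in a convex body and joining them
cyclically by straight segments. It is a basic model of a ring polymer in
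tight confinement, such as circular DNA; see \cite{EZ} for a survey of this
and other models of random knots and links. We study two independent such
polygons
\begin{align}\label{AB}
 A=[X_1,\dots,X_m],\qquad B=[Y_1,\dots,Y_n],
\end{align}
and their linking number $L_{m,n}:=\lk(A,B)$. The link $A\cup B$ is
\emph{split} if some embedded 2-sphere separates $A$ from $B$. A split link
has linking number 0, but the converse is false.

Arsuaga, Blackstone, Diao, Karadayi and Saito \cite{ABDKS} computed the mean
square linking number. They proved that a random $n$-gon is linked with a
\emph{fixed} closed curve with probability $1-O(n^{-1/2})$. For two random
polygons, their simulations indicated that the probability of linking is
\begin{align}\label{conj}
 1-O\bigl(1/\sqrt{mn}\bigr).
\end{align}
Further second moment formulas and simulations are given in \cite{PML} and
\cite{FK}, but we know of no earlier proof of \eqref{conj}.
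The closest rigorous results that we know concern the Petaluma model, which is
based on random permutations. For that model, Even-Zohar, Hass, Linial and
Nowik found the limit distribution of the linking number \cite{EHLN1} and
showed that every value has probability $O(\min(m,n)^{-1/2})$ \cite{EHLN2}.

We prove \eqref{conj}, with no restriction on the relative sizes of $m$ and
$n$. More precisely, Theorem~\ref{TL} shows that
\begin{align}\label{main1}
 \frac{c}{\sqrt{mn}}\le \P(L_{m,n}=0)\le\frac{C}{\sqrt{mn}},\qquad m,n\ge3,
\end{align}
with constants depending on the convex body, and that
$\sqrt{mn}\,\P(L_{m,n}=0)$ converges as $m,n\to\infty$.
Thus \eqref{conj} is the correct order for linking that is detected by the
linking number. For topological linking of two polygons of comparable size it
is far from the truth: Theorem~\ref{TS} shows that
\begin{align}\label{main2}
 \P(A\cup B\text{ is split})\le C\exp\bigl(-c\min(m,n)^{1/9}\bigr).
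\end{align}

Section~\ref{Sprel} contains an estimate (Lemma~\ref{LD}) on which both
results depend. In Section~\ref{SU} we write $L_{m,n}$ as a degenerate
two-sample statistic and find its limit distribution.
Section~\ref{SL} proves \eqref{main1} by Fourier inversion; this can be seen as
a bilinear Littlewood--Offord estimate, cf.\ \cite{Costello}.
Section~\ref{SS} proves \eqref{main2} by reducing it to an estimate for a
random walk on the lamplighter group $\bbZ\wr\bbZ$.
Section~\ref{Sfurther} lists some questions that remain.

\section{Preliminaries}\label{Sprel}

\subsection{Some notation}
Throughout, $\nu$ is a probability measure on $\bbR^3$ which is
\emph{generic}, meaning that every plane has measure 0. We say that $\nu$ is
\emph{confined} if it is supported on a convex body $K$ and has a density on
$K$ that lies between two positive constants. Uniform distributions are the
main examples.

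A \emph{random polygon} has independent vertices with distribution $\nu$.
We let $A$ and $B$ in \eqref{AB} be independent random polygons with
$m,n\ge3$, and we let $X,X',Y$ denote further independent points with
distribution $\nu$. Almost surely, a random polygon is simple and is disjoint
from any given finite union of segments. We ignore such null events below.

Polygons are oriented and are regarded as 1-cycles, so they can be added and
subtracted. The linking number is symmetric and bilinear. Two triangles have
$|\lk|\le1$, since one of them crosses the plane of the other at most once in
each direction. Hence two quadrilaterals have $|\lk|\le4$.

The letters $c,C$ denote positive absolute constants, and $c_\nu,C_\nu$ denote
positive constants that depend only on $\nu$. Their values may change from
one occurrence to the next.

\subsection{Two random quadrilaterals}
The following lemma uses the Ramsey argument of Negami \cite{Negami}.

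\begin{lemma}\label{LQ}
Two independent random quadrilaterals $Q,R$ satisfy
$\P\bigl(|\lk(Q,R)|=1\bigr)\ge c$.
\end{lemma}

\begin{proof}
Whether a segment crosses a triangle, and with which sign, is determined by
the orientations of the quadruples among their five vertices. Hence the
linking number of two polygons is determined by the orientations of the
quadruples of their vertices.

Denote the point $(s,s^2,s^3)$ by $s$. All increasing quadruples of such points
have the same orientation, and a segment crosses a triangle exactly when their
parameters interlace. Thus $|\lk([1,3,5],[2,4,6])|=1$. The same holds for
$[1,3,5,5+\varepsilon]$ and $[2,4,6,6+\varepsilon]$ when $\varepsilon>0$ is
small.

By Ramsey's theorem, there is an absolute constant $r$ such that every sequence
of $r$ points in general position has a subsequence of 8 points whose
increasing quadruples all have the same orientation. These 8 points then form
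two quadrilaterals with linking number $\pm1$. Apply this to $r$ random points.
A union bound over ordered 8-tuples gives the result with $c=r^{-8}$.
\end{proof}

\subsection{A transfer operator}
Let $\Gamma$ be a fixed polygonal cycle and let $0<|\theta|\le\pi$. Define
\begin{align}\label{D}
 D_\theta(\Gamma):=\E\bigl[1-\cos\bigl(\theta\lk(\Gamma,Q)\bigr)\bigr],
\end{align}
where $Q$ is a random quadrilateral. When $\Gamma$ is random, the expectation
is taken over $Q$ only. Since $1-\cos(x-y)=\frac12|e^{\ii x}-e^{\ii y}|^2$,
\begin{align}\label{tri}
 D_\theta(\Gamma-\Gamma')\le 2D_\theta(\Gamma)+2D_\theta(\Gamma').
\end{align}

Choose a polyhedral 2-chain with boundary $\Gamma$, and let $a(x,y)=-a(y,x)$ be
its intersection number with the segment from $x$ to $y$. Then
$\lk(\Gamma,B)=\sum_j a(Y_j,Y_{j+1})$, with indices modulo $n$.
The operator $T$ on $L^2(\nu)$ with kernel $e^{\ii\theta a(x,y)}$ is
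self-adjoint, and its eigenvalues $\mu_r$ satisfy $\sum_r\mu_r^2=1$. Moreover,
\begin{align}\label{trace}
 \E e^{\ii\theta\lk(\Gamma,B)}=\operatorname{tr}T^n=\sum_r\mu_r^n .
\end{align}
The case $n=4$ shows that $1-D_\theta(\Gamma)=\sum_r\mu_r^4\ge0$. Consequently,
for $n\ge3$,
\begin{align}\label{chfD}
 \bigl|\E e^{\ii\theta\lk(\Gamma,B)}\bigr|\le\max_r|\mu_r|^{n-2}
 \le\bigl(1-D_\theta(\Gamma)\bigr)^{(n-2)/4}\le e^{-nD_\theta(\Gamma)/12}.
\end{align}
Since $\sum_r\mu_r^4$ is the squared Hilbert--Schmidt norm of $T^2$, we also have
\begin{align}\label{Dvar}
 D_\theta(\Gamma)=\iint\Var\bigl(e^{\ii\theta(a(x,Y)+a(Y,x'))}\bigr)
 \dd\nu(x)\dd\nu(x'),
\end{align}
where $\Var Z:=\E|Z-\E Z|^2$.

\subsection{A lower bound for $D_\theta$}

\begin{lemma}\label{LD}
Let $\Gamma$ be a fixed polygonal cycle, possibly $0$, and let $N$ be an integer
with $1\le N\le m^{1/4}$. Then, for $0<|\theta|\le\pi$,
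\begin{align}\label{ld}
 \P\Bigl(D_\theta(A+\Gamma)<cN^{-3}\min\bigl(1,m\theta^2/N^3\bigr)\Bigr)
 \le Ce^{-cN}.
\end{align}
\end{lemma}

\begin{proof}
We first consider a sum of $M\ge1$ independent random quadrilaterals. Let
$\Delta:=D_\theta(R_1+\dots+R_M)$ and $s:=\min(1,M\theta^2)$. We claim that
\begin{align}\label{PZ}
 \P(\Delta\ge cs)\ge c.
\end{align}
Given $Q$, the variable $Z:=\sum_i\lk(R_i,Q)$ is a sum of $M$ independent
symmetric variables bounded by 4. Hence $\E Z^4\le CM^2$, and
\begin{align}
 \E\Delta^2\le\E(1-\cos\theta Z)^2\le\min\bigl(4,\theta^4\E Z^4\bigr)\le Cs^2.
\end{align}
Let $p(Q):=\P(|\lk(R_1,Q)|=1\mid Q)$. Then
$c\theta^2p(Q)\le D_\theta(Q)\le1$, so Lemma~\ref{LQ} yields
\begin{align}
 \E\Delta=\E\bigl[1-(1-D_\theta(Q))^M\bigr]\ge cs\E p(Q)\ge cs .
\end{align}
Now \eqref{PZ} follows from the Paley--Zygmund inequality.

Cut $\bbR^3$ by parallel planes into slabs $S_1,\dots,S_N$ of measure $1/N$.
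Let $\nu_j$ be $\nu$ conditioned on $S_j$; it is again generic. Divide the
vertices of $A$ into blocks $(X_{3i-2},X_{3i-1},X_{3i})$, $1\le i\le m/3$. Say
that a block has \emph{type $j$} if all three of its points lie in $S_j$.
The number $M_j$ of blocks of type $j$ is binomial with mean at least
$m/(5N^3)\ge N/5$. By the Chernoff bound,
\begin{align}\label{Mj}
 M_j\ge m/(10N^3)\quad\text{for all }j,
\end{align}
except with probability at most $Ne^{-N/40}$.

Form $A'$ from $A$ by resampling the middle vertex of every block of type $j$
from $\nu_j$, for every $j$. Given the types and the vertices that are not
resampled, $A$ and $A'$ are independent and identically distributed. Hence, by
Jensen's inequality and \eqref{tri},
\begin{align}\label{symm}
 \P\bigl(D_\theta(A+\Gamma)<x\bigr)^2\le\P\bigl(D_\theta(A-A')<4x\bigr),
 \qquad x>0.
\end{align}

Now condition on the types only, and assume \eqref{Mj}. Then
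$A-A'=\sum_j\Sigma_j$, where the $\Sigma_j$ are independent and $\Sigma_j$ is a
sum of $M_j$ independent quadrilaterals with vertex distribution $\nu_j$.
A quadrilateral in $S_j$ has linking number 0 with $\Sigma_k$ for $k\ne j$.
Restricting \eqref{D} to quadrilaterals that lie in a single slab thus gives
\begin{align}
 D_\theta(A-A')\ge N^{-4}\sum_{j=1}^N\Delta_j,
\end{align}
where $\Delta_j$ is $D_\theta(\Sigma_j)$ computed with $\nu_j$ in place of $\nu$.
The $\Delta_j$ are independent. By \eqref{PZ} and the Chernoff bound, at least
$cN$ of them are at least $c\min(1,m\theta^2/N^3)$, except with probability
$e^{-cN}$. Together with \eqref{symm}, this proves \eqref{ld}.
\end{proof}

\section{The limit distribution}\label{SU}

Define a bounded symmetric kernel on pairs of directed edges by
\begin{align}\label{h}
 h\bigl((x,x'),(y,y')\bigr):=\E\lk\bigl([x,x',X],[y,y',Y]\bigr).
\end{align}
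Let $(\lambda_r)_r$ be the nonzero eigenvalues, with multiplicities, of the
corresponding Hilbert--Schmidt operator on $L^2(\nu\times\nu)$, and let
\begin{align}\label{W}
 W:=\sum_r\lambda_r\zeta_r\zeta_r',
\end{align}
where all $\zeta_r,\zeta'_r$ are independent standard normal variables. Thus
\begin{align}\label{chfW}
 \E e^{\ii sW}=\prod_r(1+\lambda_r^2s^2)^{-1/2}.
\end{align}

\begin{theorem}\label{TU}
Let $\nu$ be generic.
\begin{enumerate}
\item We have $\E L_{m,n}^2=\sigma^2mn$, where $\sigma^2:=\sum_r\lambda_r^2>0$.
\item If $m,n\to\infty$, then $L_{m,n}/\sqrt{mn}\dto W$.
\item If $m$ is fixed and $n\to\infty$, then $L_{m,n}/\sqrt{mn}$ converges in
distribution to a variable with a strictly positive characteristic function.
\end{enumerate}
\end{theorem}

The second moment formula goes back to \cite{ABDKS}. The proof is the
eigenfunction expansion for degenerate $U$-statistics. The linear terms vanish
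because an antisymmetric kernel is summed around a cycle, as for the cyclic
$U$-statistics in \cite[Section 4 and Appendix A]{Janson}.

\begin{proof}
As cycles, $A=\sum_i[X_i,X_{i+1},X]$ and $B=\sum_j[Y_j,Y_{j+1},Y]$. Averaging
over $X$ and $Y$ gives
\begin{align}\label{Lh}
 L_{m,n}=\sum_{i=1}^m\sum_{j=1}^n h\bigl((X_i,X_{i+1}),(Y_j,Y_{j+1})\bigr).
\end{align}
Interchanging two vertices reverses a triangle. Hence $h$ has integral 0 in
each of its four variables separately. Write
$h=\sum_r\lambda_r\varphi_r\otimes\varphi_r$ with real orthonormal
eigenfunctions $\varphi_r$; these have integral 0 in each of their two
variables. It follows that the variables
\begin{align}
 \xi_r:=m^{-1/2}\sum_{i=1}^m\varphi_r(X_i,X_{i+1})
\end{align}
are orthonormal, because two different edges have at most one common vertex.
Define $\xi'_r$ in the same way from $B$. Then \eqref{Lh} becomes
\begin{align}\label{Lexp}
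 L_{m,n}/\sqrt{mn}=\sum_r\lambda_r\xi_r\xi_r',
\end{align}
where the products $\xi_r\xi_r'$ are orthonormal. This gives (i), with
$\sigma^2>0$ by Lemma~\ref{LQ}.

Omit the closing edge, which is negligible, and apply the central limit theorem
for stationary 1-dependent sequences \cite{HR}. It shows that any finitely many
of the $\xi'_r$ converge jointly to independent standard normal variables as
$n\to\infty$. The same holds for the $\xi_r$ as $m\to\infty$. The terms with
$r>R$ in \eqref{Lexp} have total variance $\sum_{r>R}\lambda_r^2$, whatever $m$
and $n$ are. We may therefore pass to the limit term by term. This proves (ii).
It also proves (iii), where the limit $\sum_r\lambda_r\xi_r\zeta'_r$ is a
mixture of centred normal variables.
\end{proof}

\begin{remark}
By (i) and (ii), $\E|L_{m,n}|\sim\sqrt{mn}\,\E|W|$ as $m,n\to\infty$.
By \eqref{chfW}, $W$ is not normal.
\end{remark}

\section{Point probabilities}\label{SL}

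\begin{theorem}\label{TL}
Let $3\le m\le n$.
\begin{enumerate}
\item If $\nu$ is generic, then
\begin{align}\label{tl1}
 \sup_{k\in\bbZ}\P(L_{m,n}=k)\le\frac{C}{\sqrt{mn}}+Ce^{-cm^{1/7}}.
\end{align}
\item If $\nu$ is confined, then
\begin{align}\label{tl2}
 \frac{c_\nu}{\sqrt{mn}}\le\P(L_{m,n}=0)\le\sup_{k\in\bbZ}\P(L_{m,n}=k)
 \le\frac{C_\nu}{\sqrt{mn}}.
\end{align}
\item If $\nu$ is confined, then $W$ has a continuous density $f_W$, and as
$m,n\to\infty$,
\begin{align}\label{tl3}
 \sup_{k\in\bbZ}\Bigl|\sqrt{mn}\,\P(L_{m,n}=k)-f_W\bigl(k/\sqrt{mn}\bigr)\Bigr|\to0.
\end{align}
In particular,
\begin{align}\label{tl4}
 \sqrt{mn}\,\P(L_{m,n}=0)\to
 \frac1\pi\int_0^\infty\prod_r(1+\lambda_r^2s^2)^{-1/2}\dd s\in(0,\infty).
\end{align}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi(\theta):=\E e^{\ii\theta L_{m,n}}$. Since $L_{m,n}$ is an integer,
\begin{align}\label{inv}
 \P(L_{m,n}=k)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\ii k\theta}\psi(\theta)\dd\theta.
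\end{align}
Conditioning on $A$ and using \eqref{chfD} gives
\begin{align}\label{psiD}
 |\psi(\theta)|\le\E e^{-nD_\theta(A)/12}.
\end{align}

(i): Let $x:=\min(mn\theta^2,m)$. Suppose that $x\ge1$, and apply
Lemma~\ref{LD} with $N:=\lfloor x^{1/7}\rfloor$. Except with probability
$Ce^{-cN}$,
\begin{align}
 nD_\theta(A)\ge cN^{-6}\min(n,mn\theta^2)\ge cN^{-6}x\ge cN.
\end{align}
Hence \eqref{psiD} yields
\begin{align}\label{psi1}
 |\psi(\theta)|\le C\exp\bigl(-c\min(mn\theta^2,m)^{1/7}\bigr),\qquad|\theta|\le\pi,
\end{align}
which is trivial when $x<1$. Now \eqref{tl1} follows from \eqref{inv}.

(ii) and (iii): The bound \eqref{psi1} is not enough when $n$ is much larger
than $m$. For that range we use Lemma~\ref{LG} below, which together with
\eqref{psiD} gives
\begin{align}\label{psi2}
 |\psi(\theta)|\le C_\nu m^3(n\theta^2)^{-2/3}.
\end{align}
We claim that
\begin{align}\label{psi3}
 |\psi(\theta)|\le C_\nu(1+mn\theta^2)^{-3/5},\qquad|\theta|\le\pi.
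\end{align}
If $n\theta^2\le1$, this follows from \eqref{psi1}. If $n\theta^2>1$, raise
\eqref{psi1} to the power $1/10$ and \eqref{psi2} to the power $9/10$, and
multiply. The factor $\exp(-cm^{1/7})$ absorbs all powers of $m$, and
\eqref{psi3} follows again.

Since $(1+s^2)^{-3/5}$ is integrable, \eqref{inv} and \eqref{psi3} give the upper
bound in \eqref{tl2}. Furthermore, when $m,n\to\infty$, Theorem~\ref{TU}(ii) and
dominated convergence show that
\begin{align}\label{L1}
 \psi\bigl(s/\sqrt{mn}\bigr)\boldsymbol1\{|s|\le\pi\sqrt{mn}\}\to\E e^{\ii sW}
 \quad\text{in }L^1(\bbR).
\end{align}
By Fourier inversion, this gives (iii).

Finally, suppose that $\sqrt{mn}\,\P(L_{m,n}=0)\to0$ along some sequence.
Each of these probabilities is positive, since $A$ and $B$ may lie on opposite
sides of a plane. Hence $n\to\infty$, and we may assume that $m$ is fixed or
tends to infinity. The second case contradicts \eqref{tl4}. In the first case,
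\eqref{L1} holds with $W$ replaced by the limit in Theorem~\ref{TU}(iii). Then
$\sqrt{mn}\,\P(L_{m,n}=0)$ again has a positive limit, a contradiction. This
proves the lower bound in \eqref{tl2}.
\end{proof}

\begin{lemma}\label{LG}
If $\nu$ is confined, then for $m\ge3$, $0<|\theta|\le\pi$ and $\delta>0$,
\begin{align}\label{lg}
 \P\bigl(D_\theta(A)\le\delta\theta^2\bigr)\le C_\nu m^3\delta^{2/3}.
\end{align}
\end{lemma}

\begin{proof}
Write $\overline{xy}$ for the segment from $x$ to $y$. For points $z\ne w$ in
$K$, a segment $e$ not containing $z$, and $\varepsilon>0$, we have
\begin{align}
 \P\bigl(\dist(\overline{zX},e)\le\varepsilon\bigr)
   &\le C_\nu\,\varepsilon/\dist(z,e),\label{g1}\\
 \P\bigl(\dist(z,\overline{wX})\le\varepsilon\bigr)
   &\le C_\nu\,\varepsilon^2/|z-w|^2.\label{g2}
\end{align}
Indeed, the first event forces $X$ to be within $C_\nu\varepsilon/\dist(z,e)$ of
a plane through $z$ and $e$. The second forces $X$ to be within
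$C_\nu\varepsilon/|z-w|$ of the line through $z$ and $w$.

Let $e:=\overline{X_1X_2}$ and let $z$ be its midpoint. Let $s$ be the distance
from $z$ to the union of $\partial K$ and the other edges of $A$. Then
\begin{align}\label{g3}
 \P(s\le\varepsilon)\le C_\nu m\varepsilon^2.
\end{align}
To see this, note that $\dist(\cdot,\partial K)$ is concave on $K$. Thus
$\dist(z,\partial K)\le\varepsilon$ implies that both $X_1$ and $X_2$ are within
$2\varepsilon$ of $\partial K$, which has probability at most
$C_\nu\varepsilon^2$. Each other edge has an endpoint different from $X_1$ and
$X_2$. Apply \eqref{g2} with that endpoint as $X$ and the remaining endpoint as
$w$, and use $\E|z-w|^{-2}\le C_\nu$.

By \eqref{g3}, it suffices to show that
\begin{align}\label{g4}
 D_\theta(A)\ge c_\nu\theta^2(s/m)^3.
\end{align}
Fix $A$. Let $\kappa>0$ be small, and let $\varepsilon:=\kappa' s/m$ with
$\kappa'>0$ much smaller than $\kappa$; both constants depend only on $\nu$.
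Call $x\in K$ \emph{admissible} if the sine of the angle between $z-x$ and $e$
is at least $\kappa$, and $\overline{zx}$ has distance more than $\varepsilon$
from all edges other than $e$. By \eqref{g1}, the admissible points have
measure at least $\frac12$.

For an admissible $x$, extend the segment from $x$ to $z$ by the length $s/2$,
and call the new endpoint $y_0$. Then $\dist(y_0,A)\ge\kappa s/2$. By \eqref{g1}
again, the points $x'$ with $\dist(\overline{y_0x'},A)>\varepsilon$ have measure
at least $\frac12$.

Fix such $x$ and $x'$, and let $U\subset K$ be the ball with centre $y_0$ and
radius $\varepsilon$. For $y\in U$, the segment $\overline{yx'}$ misses $A$. The
segment $\overline{xy}$ misses all edges other than $e$, and it can meet $e$ only
if $y$ lies in the plane through $x$ and $e$. This plane bisects $U$. Hence
$a(x,y)+a(y,x')$, defined with $\Gamma=A$, is a.e.\ constant on each half of
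$U$. The two values differ by exactly 1, because the path from $x$ via $y$ to
$x'$ passes once through $A$, at $z$, when $y$ crosses the plane at $y_0$.
The variance in \eqref{Dvar} is therefore at least
$c_\nu\varepsilon^3|1-e^{\ii\theta}|^2$. This proves \eqref{g4}.
\end{proof}

\section{Split links}\label{SS}

\begin{theorem}\label{TS}
If $\nu$ is generic and $3\le m\le n$, then
\begin{align}\label{ts}
 \P(A\cup B\text{ is split})\le C\exp\bigl(-cm^{1/9}\bigr).
\end{align}
\end{theorem}

The obstruction that we use is the linking of $B$ with its own translates in
the infinite cyclic cover of the complement of $A$. This is the idea of the
$\eta$-function of Kojima and Yamasaki \cite{KY}. The obstruction is quadratic
in $B$, and we make it bilinear by decoupling, as in \cite{CTV}.

For a Laurent polynomial $f$, write $\bar f(t):=f(t^{-1})$. Let $G=\bbZ\wr\bbZ$
be the group of pairs $(a,f)\in\bbZ\times\bbZ[t,t^{-1}]$ with the product
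\begin{align}
 (a,f)(a',f'):=(a+a',\,f+t^af').
\end{align}
The map $\chi(a,f):=(a,f(1))$ is a homomorphism $G\to\bbZ^2$, and
\begin{align}\label{H}
 H:=\{(0,f):f+\bar f\text{ is constant}\}
\end{align}
is a subgroup of $G$. Call a random element of $G$ \emph{good} if it has the
form $u^{\varepsilon}v^{\varepsilon'}w$, where $\varepsilon,\varepsilon'$ are
independent and uniform on $\{0,1\}$, the elements $u,v,w\in G$ are fixed, and
$\chi(u)$ and $\chi(v)$ are linearly independent.

\begin{proof}[Proof of Theorem \ref{TS}]
We may assume that $m$ is large.

\emph{Step 1: Decoupling.}
Let $d:=\lfloor n/2\rfloor$. The polygon $B$ consists of the paths
$P_1:=Y_1\cdots Y_d$ and $P_2:=Y_{d+1}\cdots Y_n$, and two connecting edges.
Form $P_1'$ and $P_2'$ by resampling the inner vertices of these paths. For
$i,j\in\{0,1\}$, let $B^{ij}$ be $B$ with $P_1$ replaced by $P_1'$ if $i=1$, and
with $P_2$ replaced by $P_2'$ if $j=1$. Let $\mathcal E$ be the event that all
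four links $A\cup B^{ij}$ are split. Condition on $A,Y_1,Y_d,Y_{d+1},Y_n$, apply
the Cauchy--Schwarz inequality twice, and then use Jensen's inequality. This
gives
\begin{align}\label{dec}
 \P(A\cup B\text{ is split})^4\le\P(\mathcal E).
\end{align}
The cycles $\Gamma_1:=P_1-P_1'$ and $\Gamma_2:=P_2-P_2'$ are random polygons with
at least $n-3$ vertices each, and $A,\Gamma_1,\Gamma_2$ are independent.

\emph{Step 2: The cyclic cover.}
Let $M:=S^3\setminus A$. Let $\widetilde M\to M$ be the infinite cyclic cover
defined by $\lk(\cdot,A)$, with generating deck transformation $t$. Choose,
measurably, a lift $\tilde x$ of each $x\in M$.
Disjoint null-homologous 1-cycles in the oriented manifold $\widetilde M$ have a
well-defined linking number, which is symmetric and bilinear. For two such
cycles $\alpha,\beta$ with disjoint projections, put
\begin{align}
 \langle\alpha,\beta\rangle:=\sum_{k\in\bbZ}\lk(\alpha,t^k\beta)\,t^k.
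\end{align}
The sum is finite because $\alpha$ bounds a compact chain, and
$\langle\beta,\alpha\rangle=\overline{\langle\alpha,\beta\rangle}$.

Suppose that $\mathcal E$ holds. Then each $B^{ij}$ lies in an open ball
$U^{ij}\subset M$. Its lift $\beta^{ij}$ through $\tilde Y_1$ is therefore closed
and null-homologous. By uniqueness of path lifting,
\begin{align}\label{beta}
 \beta^{ij}=\beta^{00}-i\gamma_1-j\gamma_2,
\end{align}
where $\gamma_1$ and $\gamma_2$ are closed lifts of $\Gamma_1$ and $\Gamma_2$.
These are null-homologous too. The lift $\gamma_1$ passes through $\tilde Y_1$,
and $\gamma_2$ passes through the point reached by lifting the edge
$\overline{Y_1Y_n}$ from $\tilde Y_1$.

Translate all four polygons by the same sufficiently small generic vector, and
denote the resulting lifts by a star. The cycle $\beta^{ij}$ bounds in a lift of
$U^{ij}$, and this lift is disjoint from $t^k\beta^{ij*}$ for $k\ne0$. Hence
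$\langle\beta^{ij},\beta^{ij*}\rangle$ is constant. By \eqref{beta},
\begin{align}
 \sum_{i,j}(-1)^{i+j}\langle\beta^{ij},\beta^{ij*}\rangle
 =\langle\gamma_1,\gamma_2^*\rangle+\langle\gamma_2,\gamma_1^*\rangle.
\end{align}
Since $\Gamma_1$ and $\Gamma_2$ are disjoint, the stars on the right can be
removed. We conclude that
\begin{align}\label{inH}
 \bigl(0,\langle\gamma_1,\gamma_2\rangle\bigr)\in H\qquad\text{on }\mathcal E.
\end{align}

\emph{Step 3: A walk on $G$.}
Condition on $A$, $\Gamma_2$ and $Y_1$. These determine the lift $\gamma_2$. We
may assume that it is closed and null-homologous, since otherwise $\mathcal E$
fails. Choose a finite 2-chain $F$ with $\partial F=\gamma_2$ whose projection is
polyhedral and avoids $Y_1$.

Let $\omega$ be a polygonal path in general position from $x$ to $y$. Its lift
$\tilde\omega$ from $\tilde x$ ends at $t^a\tilde y$ for some $a\in\bbZ$. Using
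intersection numbers, define
\begin{align}
 g(\omega):=\Bigl(a,\sum_k(\tilde\omega\cdot t^kF)\,t^k\Bigr)\in G.
\end{align}
Then $g$ is multiplicative under concatenation, and reversing a path inverts
its value. The projection of $F$ has boundary $\Gamma_2$, so
\begin{align}\label{chi}
 \chi(g(\omega))=\bigl(\lk(\omega,A),\lk(\omega,\Gamma_2)\bigr)
 \qquad\text{if $\omega$ is closed}.
\end{align}
Regard $\Gamma_1$ as a path that starts and ends at $Y_1$. Then \eqref{inH} says
that $\mathcal E$ implies $g(\Gamma_1)\in H$.

From the other vertices of $\Gamma_1$, form $b:=\lfloor(n-4)/6\rfloor$ disjoint
groups of six consecutive vertices. In a group $Z_1,\dots,Z_6$, generate the
second and fifth vertices as $Z_2=Z_2^{\varepsilon}$ and
$Z_5=Z_5^{\varepsilon'}$. Here $Z_2^0,Z_2^1,Z_5^0,Z_5^1$ are independent with
distribution $\nu$, and $\varepsilon,\varepsilon'$ are independent fair bits.
Then
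\begin{align}
 R:=[Z_1,Z_2^1,Z_3,Z_2^0],\qquad R':=[Z_4,Z_5^1,Z_6,Z_5^0]
\end{align}
are independent random quadrilaterals. With $w_1:=g(Z_1Z_2^0Z_3Z_4)$ and
$w_2:=g(Z_4Z_5^0Z_6)$, we have
\begin{align}\label{factor}
 g(Z_1\cdots Z_6)=g(R)^{\varepsilon}\,\bigl(w_1g(R')w_1^{-1}\bigr)^{\varepsilon'}\,w_1w_2.
\end{align}
Given all the points but not the bits, $g(\Gamma_1)$ is thus a product of
independent factors. The factor \eqref{factor} is good whenever $\chi(g(R))$ and
$\chi(g(R'))$ are linearly independent.

\emph{Step 4: Counting good factors.}
Let $N:=\lfloor m^{1/9}\rfloor$, and note that
$D_\pi(\Gamma)=2\P(\lk(\Gamma,Q)\text{ is odd})$. Apply Lemma~\ref{LD} to $A$, to
$\Gamma_2$ and to $A+\Gamma_2$. Except on an event of probability $Ce^{-cN}$, each
of these three cycles has odd linking number with $R$ with conditional
probability at least $p:=cN^{-3}$.

Outside that event, consider the conditional probabilities of the three nonzero
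values of $\chi(g(R))$ modulo 2. By \eqref{chi}, any two of them have sum at least
$p$, so at least two of them are at least $p/2$. Distinct nonzero vectors modulo
2 are linearly independent. Hence the $b$ groups yield good factors
independently, each with probability at least $p^2/2$.
Since $bp^2\ge cm^{1/3}$, there are at least $cm^{1/3}$ good factors, except with
probability $\exp(-cm^{1/3})$. Lemma~\ref{LW} below now gives
$\P(\mathcal E)\le C\exp(-cm^{1/9})$, and \eqref{ts} follows from \eqref{dec}.
\end{proof}

The remaining lemma is a version of Varopoulos's bound on return probabilities
in groups of exponential growth. We adapt the averaging argument of Coulhon and
Saloff-Coste \cite{CSC}, since $H$ is not normal and the steps are not
identically distributed.

\begin{lemma}\label{LW}
Let $g_1,\dots,g_k$ be independent random elements of $G$, of which at least
$\ell\ge1$ are good. Then
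\begin{align}\label{lw}
 \P(g_1\cdots g_k\in H)\le C\exp\bigl(-c\ell^{1/3}\bigr).
\end{align}
\end{lemma}

\begin{proof}
Let $q_i$ be the distribution of the coset $Hg_1\cdots g_i$, regarded as a vector
in $\ell^2(H\backslash G)$. The group $G$ acts on this space from the right by
isometries, so $\norm{q_i}$ is nonincreasing in $i$. Let $r\ge1$ be an integer and
let $\eta:=2^{(3-r)/2}$. We claim that if $g_i$ is good and
$\norm{q_{i-1}}^2\ge2\eta$, then
\begin{align}\label{nash}
 \norm{q_i}^2\le\Bigl(1-\frac1{576r^2}\Bigr)\norm{q_{i-1}}^2.
\end{align}
This implies $\norm{q_k}^2\le\max\bigl(2\eta,\exp(-\ell/(576r^2))\bigr)$, and
\eqref{lw} follows by taking $r:=\lceil\ell^{1/3}\rceil$.

To prove the claim, write $q:=q_{i-1}$ and $g_i=u^\varepsilon v^{\varepsilon'}w$.
Let $\delta:=\max(\norm{qu-q},\norm{qv-q})$. The vector $q_iw^{-1}$ is the average
of $q,qu,qv,quv$, which all have the same norm. Hence
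\begin{align}\label{loss}
 \norm q^2-\norm{q_i}^2\ge\delta^2/16.
\end{align}

Write $u=(a,f_u)$ and $v=(a',f_v)$. The rest of the argument is symmetric in $u$
and $v$, so we may assume that $a\neq0$. The commutator
$z:=uvu^{-1}v^{-1}$ equals $(0,\tau)$, where
\begin{align}
 \tau=(1-t^{a'})f_u-(1-t^a)f_v.
\end{align}
The derivative of $\tau$ at 1 is $af_v(1)-a'f_u(1)\ne0$, so $\tau\ne0$.
For a polynomial $P=\sum_{j<r}\varepsilon_jt^j$ with coefficients in $\{0,1\}$,
let
\begin{align}
 x_P:=\bigl(0,P(t^a)\tau\bigr)
 =z^{\varepsilon_0}u\,z^{\varepsilon_1}u\cdots z^{\varepsilon_{r-1}}u\cdot u^{-r}.
\end{align}
This is a word of length at most $6r$ in $u^{\pm1},v^{\pm1}$, and thus
\begin{align}\label{word}
 \norm{qx_P-q}\le6r\delta.
\end{align}

Fix $y=(a_0,f_0)\in G$. For $P\in\bbQ[t]$ of degree less than $r$, let
$\rho_P:=t^{a_0}P(t^a)\tau$. Let $V$ be the space of those $P$ for which
$\rho_P+\bar\rho_P$ is constant, and let $V_0$ be the subspace where this
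constant is 0. Then $Hyx_P=Hyx_{P'}$ implies $P-P'\in V$.
If $\rho+\bar\rho=0$ and $t^a\rho+t^{-a}\bar\rho=0$, then $\rho=0$. Hence
$V_0\cap tV_0=\{0\}$. Both spaces consist of polynomials of degree at most $r$,
so
\begin{align}
 \dim V\le\dim V_0+1\le(r+3)/2.
\end{align}
A translate of $V$ contains at most $2^{\dim V}$ polynomials with coefficients
in $\{0,1\}$, since its elements are determined by $\dim V$ suitable
coefficients. Thus, if $P$ is chosen uniformly among the $2^r$ possibilities,
then $Hyx_P$ takes each value with probability at most $\eta$.

This holds for every $y$, and $q$ is a probability vector. The expected inner
product of $qx_P$ and $q$ is therefore at most $\eta$. Hence some $P$ satisfies
\begin{align}
 \norm{qx_P-q}^2\ge2\norm q^2-2\eta\ge\norm q^2.
\end{align}
Together with \eqref{word} and \eqref{loss}, this proves \eqref{nash}.
\end{proof}

\section{Further results and open problems}\label{Sfurther}

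\subsection{Many polygons}
Consider $k$ independent random $n$-gons with $\nu$ confined. By
Theorem~\ref{TL}, the expected number of pairs with linking number 0 is
asymptotic to $f_W(0)\binom k2/n$. Thus all pairs have nonzero linking number
with high probability when $k=o(\sqrt n)$. By Theorem~\ref{TS}, with high
probability no pair is split even when $k$ is as large as $\exp(cn^{1/9})$, for
a sufficiently small $c$.

\subsection{Sharper bounds}
We do not expect the exponent $1/9$ in Theorem~\ref{TS} to be optimal. Placing
$A$ and $B$ on opposite sides of a plane that bisects $\nu$ shows that they are
split with probability at least $2^{1-m-n}$.

\begin{problem}
Is the probability that two uniform random $n$-gons are split exponentially
small in $n$?
\end{problem}

Confinement was used only in Lemma~\ref{LG}, and by \eqref{tl1} it matters for
the upper bound only when $n$ exceeds $\exp(cm^{1/7})$.

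\begin{problem}
Does the upper bound in \eqref{tl2} hold for every generic $\nu$, with an
absolute constant?
\end{problem}

\end{document}
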